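\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\cost}{cost}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\OO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\title{Approximation Schemes for Metric Clustering\\under Any Concave Power}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine when a clustering objective of the form
$\sum_C\bigl(\sum_{j\in C}d(j,c_C)^q\bigr)^{p/q}$, with fixed
$0<p,q<\infty$, has an approximation scheme in general metrics. The
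family contains $k$-median and $k$-means, and has Minimum Sum-of-Radii
as a limit. For $p\ge q$ it is APX-hard. For every $p<q$ we give a
randomized polynomial-time approximation scheme. The number $k$ of
centers is part of the input and is never exceeded. Thus raising the
cost of each $k$-median or $k$-means cluster to any fixed positive
power below one removes the hardness of approximation.

Concavity makes one strong center cheaper than many weak ones, so few
comparable clusters need to interact. We exploit this with a
polynomial-size family of random hierarchical partitions, among which
a dynamic program chooses adaptively. A greedy sequence of merges sets
a price at which surplus centers can then be removed.
\end{abstract}

\section{Introduction}

The $k$-median, $k$-means, and Minimum Sum-of-Radii (MSR) objectives
all measure each cluster by a norm of its distances and then add a
power of these measurements. They behave differently in general
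metrics. The first two are APX-hard~\cite{JMS}. For MSR, Ravichandran
and Reyzin~\cite{RR} obtained exact recovery under every constant
stability factor, and Grandoni, Gupta, and Yadav~\cite{GGY} obtained a
polynomial-time approximation scheme (PTAS). Ravichandran and Reyzin
ask which other cluster costs admit their exchange argument. We study
the corresponding question for approximation: which objectives are as
easy as MSR?

Formally, let $(V,d)$ be an $n$-point metric with \emph{clients}
$X\subseteq V$ and \emph{sites} $F\subseteq V$. These sets may
overlap or coincide. We choose a set $S$ of at most $k$ sites and an
assignment $\sigma:X\to S$ to minimize
\[
 \cost_{p,q}(\sigma)=\sum_{c\in S}
 \Bigl(\sum_{j\in\sigma^{-1}(c)}d(j,c)^q\Bigr)^{p/q}.
\]
For $p,q\ge1$, its $p$th root is the $\ell_p$ norm, over clusters, of
the $\ell_q$ norms of their distances. The cases $p=q=1$ and $p=q=2$
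are $k$-median and $k$-means. The limit $p=1$, $q\to\infty$ is MSR.

\begin{theorem}\label{thm:main}
For all fixed $0<p<q<\infty$ and $\eps>0$, there is a randomized
polynomial-time algorithm that, in every finite metric, uses at most
$k$ sites and returns a $(1+\eps)$-approximation for $\cost_{p,q}$
with probability at least $2/3$.
\end{theorem}

The range is best possible: the usual coverage reduction gives
APX-hardness for every $p\ge q$ (Theorem~\ref{thm:hard}). For
example, the sum of the $\ell_q$ costs of the clusters has a PTAS for
every $1<q<\infty$. On the line joining $k$-median to MSR, only
$k$-median itself is hard to approximate. The same transition occurs
for Euclidean $k$-means, which is APX-hard~\cite{ACKS}.

\begin{corollary}\label{cor:euclid}
For fixed $0<\theta<1$, partitioning a point set into at most $k$
clusters to minimize $\sum_C(\min_c\sum_{x\in C}\|x-c\|^2)^\theta$
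has a randomized PTAS in Euclidean space of arbitrary dimension.
\end{corollary}

The reason for the transition is visible in a simple calculation.
Suppose that $m$ clusters each have one client at distance one from
their center, and that all lie within distance $t$ of one site.
Separately they cost $m$. Together they cost at most $m^{p/q}t^p$.
Merging is therefore profitable once $m>t^\alpha$, where
\[
 \alpha=\frac{pq}{q-p}.
\]
A good solution should resemble an $\alpha$-dimensional object, even
though the metric has no dimension bound.

Two obstacles separate this calculation from an algorithm. First, for
finite $q$ the cost of a cluster does not determine its extent. A
populous tight cluster and a sparse wide one can cost the same, and
one cluster can draw its cost from many distance scales. Which
clients a partition should protect at a given scale depends on the
unknown optimum. We let the dynamic program guess one threshold per
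cell. The correct thresholds never increase along a branch, so only
polynomially many sequences of guesses are needed.

Second, repairing the damage done by the partitions requires extra
centers, while most existing centers may cost almost nothing to keep
and be expensive to close. We compute a price $\lambda$ at which a
bounded surplus can be removed from \emph{any} cheap solution. The
same computation bounds the density of the centers that are worth
closing.

The polynomial has a very large exponent, and our proof needs
$q<\infty$. Section~\ref{sec:structure} develops the structural
lemmas, and Section~\ref{sec:algorithm} gives the scheme.
Sections~\ref{sec:hard} and~\ref{sec:open} contain the lower bound and
open questions. Three supporting proofs are in
Appendix~\ref{app:proofs}.

\section{Previous work}

Gibson et al.~\cite{Gibson} gave a quasi-polynomial-time scheme for
MSR by partitioning at random and enumerating the balls that are cut.
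Bandyapadhyay and Varadarajan~\cite{BV} extended this approach to
powers of radii, using $(1+\eps)k$ balls. The PTAS of~\cite{GGY}
solves a Lagrangian relaxation on a hierarchy built around balls
certified by a linear program, and then rounds a bipoint solution.
Ravichandran and Reyzin~\cite{RR} derive local density bounds from
the absence of cheap merges and turn them into bounded treewidth.
Lemma~\ref{lem:density} follows the same principle. In all these
works a cluster is a ball that serves the points it covers for free.

Herold, Kipouridis, and Spoerhase~\cite{HKS25,HKS26} introduced
clustering with arbitrary inner and outer norms. Their results include
constant factors for some pairs of norms and a polylogarithmic factor
for every symmetric inner norm with outer norm $\ell_1$. To our
knowledge, no approximation scheme in general metrics was known for
any finite $q$ with $k$ part of the input.

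For $p=q$, schemes exist in doubling and minor-free
metrics~\cite{FRS,CKM}. We borrow several ideas from Cohen-Addad,
Feldmann, and Saulpic~\cite{CFS}: improving a guide solution
repeatedly, repairing badly cut clients through the guide, and deleting
centers that are nearest to no guide center. Selecting groups of
centers by a fractional knapsack goes back to Li and
Svensson~\cite{LS} and is also used in~\cite{GGY}. Our basic random
partition is a weighted form of that of C\u{a}linescu, Karloff, and
Rabani~\cite{CKR}, analyzed as by Mendel and Naor~\cite{MN}.

\section{Structural consequences of concavity}
\label{sec:structure}

\paragraph{Computational model.}
We count arithmetic operations, comparisons, power evaluations, and
draws from explicitly given distributions.

\paragraph{Notation.}
Fix $p<q$. We may assume $q\ge1$, since otherwise we can replace $d$
by the metric $d^q$ and $(p,q)$ by $(p/q,1)$. Balls are closed. The
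parameter $\eps$ is sufficiently small in terms of $p,q$. Constants in
$O(\cdot)$ depend only on $p,q$. Constants in $\lesssim$, and those
written $C_\eps$, may also depend on $\eps$, but not on the parameter
$\eta$ chosen in Section~\ref{sec:cuts}. We often use
\begin{equation}\label{eq:split}
 (u+v)^q\le\bigl((1+\eps)u\bigr)^q+\bigl((1+1/\eps)v\bigr)^q
 \qquad(u,v\ge0).
\end{equation}

\subsection{Weighted facilities}

A \emph{facility} is a site $c$ with a weight $w_c>0$. A
\emph{solution} $S$ is a nonempty set of facilities. If two share a
site, we keep the heavier. Put
\[
 \ph_S(x)=\min_{c\in S}\frac{d(x,c)}{w_c},\qquad
 \Phi(S)=\sum_{c\in S}w_c^\alpha+\sum_{j\in X}\ph_S(j)^q.
\]
The first sum is the \emph{opening cost}. There is a constant
$\kappa=\kappa(p,q)>0$ with
$\inf_{w>0}(w^\alpha+t/w^q)=\kappa t^{p/q}$ for all $t\ge0$. Hence
$\opt=\inf_{|S|\le k}\Phi(S)$ is $\kappa$ times the clustering
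optimum, and assigning each client $j$ to a facility attaining
$\ph_S(j)$ gives cost at most $\Phi(S)/\kappa$. From now on we
minimize $\Phi$. The main work is the following improvement step.

\begin{proposition}\label{prop:improve}
Given a solution $A$ with $|A|\le k$, one can compute in polynomial
time a solution $S$ with $|S|\le k$ that satisfies
$\Phi(S)\le\opt+O(\eps)\Phi(A)$ with probability at least $1/2$.
\end{proposition}

The next lemma says that a crowd of facilities can pay for a much
heavier one. Its proof is in Appendix~\ref{app:proofs}.

\begin{lemma}\label{lem:sparse}
For every $H\ge2$ there is $M_0=M_0(H,\eps)$ with the following
property. The weights of any solution can be raised, multiplying its
opening cost by at most $1+\eps$, so that for every facility $o$ and
every $\Delta\ge0$: if $B(o,\Delta)$ contains $M_0$ facilities of
weight at least $w_o$, then $B(o,2\Delta)$ contains one of weight at
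least $Hw_o$.
\end{lemma}

\subsection{Anchors and the price of a center}

We now begin the proof of Proposition~\ref{prop:improve}. Scale
distances and weights so that $\Phi(A)=1$. Put
$w_{\min}=(\eps/n)^{1/\alpha}$ and $\delta=\eps w_{\min}/n$, and
replace the distance between distinct points by
$\min\{d+\delta,4^{1/p}\}$. After its weights are raised to at least
$w_{\min}$, a solution of cost at most $2$ becomes more expensive by
only $O(\eps)$. Conversely, a solution of new cost below $4$ serves no
client at distance $4^{1/p}$, because $1/p=1/\alpha+1/q$. Its original
cost is therefore no larger. We work in the new metric, where
$\Phi(A)\le2$, and keep the original meaning of $\opt\le1$.

Assign clients to their best facilities in $A$ and discard unused
facilities. The remaining sites are the \emph{anchors}. An anchor $a$
has weight $w_a$, client set $C_a$, size $n_a=|C_a|$, and cost
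$\Phi_a=w_a^\alpha+\sum_{j\in C_a}\ph_A(j)^q$.

Let $\zeta=\eps^{1/\alpha}$. A solution $S$ is \emph{anchored} if,
for each anchor $a$, some facility $\pi(a)\in S$ nearest to $a$ has
weight at least $\zeta w_a$. Raising weights makes any solution
anchored at an extra cost of at most $2\eps$.

\begin{lemma}\label{lem:anchor}
Let $S$ be anchored, let $j\in C_a$, and let $o\in S$ attain
$\ph_S(a)$. Then
\[
 d(j,o)/w_o\le\ph_S(a)+\ph_A(j)/\zeta,\qquad
 \ph_S(a)\le\ph_S(j)+\ph_A(j)/\zeta.
\]
\end{lemma}

\begin{proof}
The facility $o$ is no nearer to $a$ than $\pi(a)$ and serves $a$ at
least as well, so $w_o\ge\zeta w_a$. This gives the first inequality.
Let $f$ attain $\ph_S(j)$. If $w_f\ge\zeta w_a$, use
$\ph_S(a)\le d(a,f)/w_f$. Otherwise use
$\ph_S(a)\le d(a,\pi(a))/(\zeta w_a)\le d(a,f)/(\zeta w_a)$.
In both cases $d(a,f)\le d(a,j)+d(j,f)$ gives the second inequality.
\end{proof}

A \emph{merge} consists of a facility $(c,w)$ and a set $G$ of at
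least two anchors. Its \emph{cost} is
\begin{equation}\label{eq:merge}
 w^\alpha+\sum_{a\in G}\sum_{j\in C_a}(d(j,c)/w)^q,
\end{equation}
and its \emph{price} is its cost divided by $|G|-1$. It is
\emph{admissible} if its cost is at most $\eps$.

Let $K=K(\eps)$ be a large constant. Repeatedly select an admissible
merge of unmarked anchors with least price, and mark its anchors. Stop
when the total selected cost $T$ reaches $K$ or no such merge remains.
For given $c$ and $|G|$, the best $G$ is found by sorting and the best
$w$ is explicit, so this takes polynomial time. We only record the
merges and do not change $A$. Set
\[
 g=\sum_{G\text{ selected}}(|G|-1),\qquad \lambda=\frac K{g+1}.
\]
Then $T\le K+\eps$, at most $2K/\lambda$ anchors are marked, and
\begin{equation}\label{eq:price}
 \text{every admissible merge of unmarked anchors has price at least }
 \lambda.
\end{equation}
Indeed, if such a merge exists, then $T\ge K$ and it was available at
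every step, so its price is at least $T/g$.

For sufficiently large $K$, the recorded merges let us remove surplus
centers at price $\lambda$. Appendix~\ref{app:proofs} proves this.

\begin{lemma}[Removing a surplus]\label{lem:remove}
Given a solution $S$ with $v=\Phi(S)+\lambda(|S|-k)^+\le3$, one can
find in polynomial time a solution with at most $k$ facilities and
cost at most $v+O(\eps)$.
\end{lemma}

\subsection{Quiet anchors and local density}

Define
\[
 \lambda_0=2^{-q-4}\min\{\lambda,\eps\},\quad
 W_0=\lambda_0^{1/\alpha},\quad
 W_1=(2^{-q-4}\eps)^{1/\alpha},\quad
 \psi_a=(\lambda_0/n_a)^{1/q}.
\]
Since $\lambda\le K$, we have $\lambda\lesssim\lambda_0$. An anchor is
\emph{quiet} if it is unmarked and $\Phi_a\le\lambda_0$, and
\emph{loud} otherwise. The number of loud anchors is
$\lesssim1/\lambda$. There may be many more quiet anchors, but they
are spread out.

\begin{lemma}[Local density]\label{lem:density}
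For every site $c$ and $W_0\le W\le W_1$, at most
$\lceil W^\alpha/\lambda_0\rceil$ quiet anchors satisfy
$d(a,c)\le W\psi_a$.
\end{lemma}

\begin{proof}
Otherwise merge $m+1$ of them at $(c,W)$, where
$m=\lceil W^\alpha/\lambda_0\rceil$. Each has $w_a\le W_0\le W$, so
its clients contribute at most
$\sum_{j\in C_a}(\ph_A(j)+\psi_a)^q\le2^q\lambda_0$. The merge costs
at most $2^{q+2}m\lambda_0\le2^{q+3}W^\alpha\le\eps$ and has price
below $\lambda$, contradicting~\eqref{eq:price}.
\end{proof}

The \emph{core} of a quiet anchor $a$ is the ball $B(a,\rho_a)$,
where $\rho_a=W_0\psi_a/8$. The clients of $C_a$ in this ball are
\emph{core clients}. Taking $c=a'$ and $W=W_0$ in the lemma gives
\begin{equation}\label{eq:apart}
 d(a,a')>8\max\{\rho_a,\rho_{a'}\}
 \qquad\text{for distinct quiet anchors }a,a'.
\end{equation}

\section{A randomized approximation scheme}
\label{sec:algorithm}

\paragraph{The proof at a glance.}
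The algorithm minimizes over \emph{plans}, in which each cell of a
hierarchy sees a bounded number of facilities.
Section~\ref{sec:search} defines plans and converts them to solutions.
We then turn a near-optimal solution into a cheap plan.
Section~\ref{sec:prepare} removes the parts that the partitions cannot
protect, Section~\ref{sec:cuts} bounds the cost of cutting the rest,
and Section~\ref{sec:bags} bounds the number of facilities per cell.

\subsection{The search}\label{sec:search}

Let $\Gamma=\Gamma(\eps)\ge1$ be a large constant. We will require
$\ph_S(a)\le2\Gamma\psi_a$ for every anchor. In return, a client
$j\in C_a$ may go unserved and pay the \emph{penalty}
\[
 P_j=(2\Gamma\psi_a+\ph_A(j)/\zeta)^q.
\]
Clients and anchors are called \emph{items}; a point with both roles
counts as two items. Anchors already have a size and a level $\psi_a$.
For a client put $n_j=1$ and
\[
 \psi_j=\begin{cases}
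 4\ph_A(j)/(\eps\zeta)&\text{if $j$ is a core client},\\
 P_j^{1/q}&\text{otherwise}.\end{cases}
\]
Clients and loud anchors are \emph{ordinary} items. Let $\mu$ give
mass $n_i\psi_i^q$ to each ordinary item $i$ and mass $\Phi_a$ to each
quiet anchor $a$.

A noncore client of a quiet anchor has
$\ph_A(j)\ge\rho_a/W_0=\psi_a/8$. Thus all clients of quiet anchors
satisfy $\psi_j\lesssim\ph_A(j)$. A loud anchor and its clients have
total mass $\lesssim\lambda_0+\Phi_a$. It follows that
\begin{equation}\label{eq:mass}
 \mu(V)\lesssim1.
\end{equation}

\paragraph{Cells.}
A \emph{cell} has a scale $D$, a power of two, and diameter at most
$D$. The root is $V$, at the least such scale $D_0\ge4^{1/p}$. Cells
with $D<\delta$ are singletons and are the leaves. For a nonleaf cell
$Q$ and a \emph{threshold} $\beta$, define the \emph{stake} of an item
by
\[
 s_i=n_i\min\{\psi_i,\beta\}^q\ \text{ if $i$ is ordinary},\qquad
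 s_a=\lambda_0\ \text{ if $a$ is quiet}.
\]
Two measures give an item the mass
$s_i\min\{1,\psi_i/\beta\}^{\alpha+1}$. The measure $m_1$ does so for
the ordinary items in $Q$. The measure $m_2$ does so for the quiet
anchors in $Q$ with $D\le W_1\psi_a$. We have
\begin{equation}\label{eq:m2}
 m_2(Q)=O\bigl(\lambda_0+(D/\beta)^\alpha\bigr).
\end{equation}
To see this, apply Lemma~\ref{lem:density} at one of these anchors,
with $W$ equal to $2^rD/\beta$ clamped to $[W_0,W_1]$. At most
$1+(2^rD/\beta)^\alpha/\lambda_0$ of them have $\psi_a\ge2^{-r}\beta$.
Summing over integers $r\ge0$ gives~\eqref{eq:m2}.

Normalize each of $m_1$, $m_2$, $\mu$, and the counting measure on $V$
to total mass one, omitting zero measures, and let $m$ be their sum.
Intersecting the following partition with $Q$ gives the children of
$Q$ for the threshold $\beta$. They have scale $D/2$.

\begin{lemma}\label{lem:partition}
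Given $D>0$ and a measure $m$ positive on $V$, one can sample in
polynomial time a partition of $V$ into parts of diameter at most
$D/2$ that splits no core with $8\rho_a\le D$ and satisfies
\[
 \Pr[x,y\text{ are separated}]\le\frac{64\,d(x,y)}D
 \log\frac{m(V)}{m(B(x,D/64))}
 \qquad\text{whenever }d(x,y)\le D/64.
\]
\end{lemma}

The proof is in Appendix~\ref{app:proofs}. Thresholds are powers of
two in $[\delta/(2\cdot4^{1/\alpha}),\,2D_0/w_{\min}]$, and the
threshold of a cell may not exceed that of its parent. For every cell
and every allowed threshold, sample the children independently and
recurse. There are $O(\log n)$ scales and $O(\log n)$ thresholds for
fixed $\eps$, hence polynomially many nonincreasing sequences of
thresholds. Each sequence produces at most $n$ cells per scale, so
the whole family has polynomial size.

\paragraph{Plans.}
A \emph{plan} chooses a threshold at the root and at each nonleaf cell
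it reaches, which determines a tree. It gives every cell of this tree
a \emph{bag} of at most $M=M(\eps)$ facilities. Their weights are
powers of $1+\eps$ in $[w_{\min},2\cdot4^{1/\alpha}]$. A facility is
\emph{introduced} at a cell if it is in that bag and not in the
parent's bag. Let $S_i$ be the bag at the leaf of item $i$.

The plan is \emph{valid} if $\ph_{S_a}(a)\le2\Gamma\psi_a$ for every
anchor. If it makes $N$ introductions, its \emph{value} is
\[
 \sum_{\text{introductions }c}w_c^\alpha
 +\sum_{j\in X}\min\{P_j,\ph_{S_j}(j)^q\}+\lambda(N-k)^+.
\]
A valid plan of least value is found by dynamic programming. A state
records a cell, its parent's bag, and the number of introductions in
its subtree. A transition tries every threshold and bag, and combines
the children's counts one child at a time. The last term of the value
is added at the root. For fixed $M$ this takes polynomial time.

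The facilities of a valid plan of value $v$, once made anchored, form
a solution $S$ with
\begin{equation}\label{eq:decode}
 \Phi(S)+\lambda(|S|-k)^+\le v+2\eps,
\end{equation}
because Lemma~\ref{lem:anchor} gives $\ph_S(j)^q\le P_j$ for every
client. The next three subsections prove that a cheap plan exists.

\begin{proposition}\label{prop:plan}
For suitable $\Gamma$ and $M$, with probability at least $1/2$ there
is a valid plan of value at most $\opt+O(\eps)$.
\end{proposition}

\subsection{Preparing a near-optimal solution}\label{sec:prepare}

Let $\eta\le1/64$ be a small constant, chosen below, and put
$H=1+6/(\eps\eta)$. Take a near-optimal solution with at most $k$
facilities and weights at least $w_{\min}$. Make it anchored and apply
Lemma~\ref{lem:sparse}. The result $\OO$ has
$\Phi(\OO)\le\opt+O(\eps)\le2$.

Write $\ph=\ph_\OO$. For $o\in\OO$, the symbol $w_o$ always denotes
its weight in $\OO$, even if we later raise it. Each item $i$ has an
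\emph{owner}, a facility attaining $\ph(i)$. Let $R_o$ be the greatest
distance from $o$ to an item it owns, or zero if it owns none. Let
$\mu_o$ be the $\mu$-mass of these items.

We modify $\OO$ and bound the increase in its cost, charging $\lambda$
for each extra facility. Two repairs are available.
\begin{itemize}
\item To \emph{open} an anchor $a$, create the facility
 $(a,\zeta w_a)$ and let it serve $a$.
\item To \emph{release} a noncore client, pay its penalty. To release
 a core client, send it to whichever facility finally serves its
 anchor.
\end{itemize}
We will ensure that the final server $f$ of a quiet anchor $a$ serves
it at ratio of distance to weight at most $(1+\eps)^2\ph(a)$. At the
end we raise the weight of $f$ to at least $\zeta w_a$. These raises
and the opening costs of all opened anchors total $O(\eps)$.
By Lemma~\ref{lem:anchor} and~\eqref{eq:split}, a released client pays
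at most
\begin{equation}\label{eq:release}
 (1+O(\eps))\ph(j)^q+\psi_j^q,
\end{equation}
and it pays at most $\psi_j^q$ if its anchor is opened. Each client
incurs the factor $1+O(\eps)$ at most once, so we omit this factor
from the losses below.

We make three preliminary changes.

\paragraph{Cheap releases.}
Release every client with $\psi_j^q\le\eps\ph(j)^q$. The loss is
$O(\eps)$.

\paragraph{Poorly served anchors.}
Open every anchor with $\ph(a)>\Gamma\psi_a$. By
Lemma~\ref{lem:anchor}, such an anchor satisfies
$\Gamma^q\lambda_0\le\sum_{j\in C_a}(\ph(j)+\ph_A(j)/\zeta)^q$.
The right sides sum to $O(\zeta^{-q})$, and
$\lambda/\lambda_0=O(K/\eps)$. Choose $\Gamma$ so that the loss is at
most $\eps$.

\paragraph{Facilities with little mass.}
Let $G_o$ be the set of quiet anchors owned by $o$. Let $L_o$ be the
value of~\eqref{eq:merge} for $(o,w_o)$ and $G_o$, even when
$|G_o|\le1$. Lemma~\ref{lem:anchor} and~\eqref{eq:split} give
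\begin{equation}\label{eq:load}
 L_o\le w_o^\alpha+(1+O(\eps))\sum_{a\in G_o}\sum_{j\in C_a}\ph(j)^q
       +C_\eps\mu_o.
\end{equation}
Thus $\sum_oL_o\lesssim1$. Call $o$ \emph{global} if $L_o>\eps$.
The number of global facilities is $\lesssim1$. For every other
facility, \eqref{eq:price} implies
\begin{equation}\label{eq:count}
 \lambda(|G_o|-1)^+\le L_o.
\end{equation}

For a small constant $\xi=\xi(\eps)$, delete each nonglobal $o$ with
$\mu_o\le\xi w_o^\alpha$. Open all anchors it owns. Release all clients
it owns and all clients of anchors in $G_o$. Opening $G_o$ while
deleting $o$ is charged at most $L_o$, by~\eqref{eq:count}. We save
$w_o^\alpha$ and the terms $\ph(j)^q$ in~\eqref{eq:load}. The charges
$\psi_j^q$ and those for loud anchors total $\lesssim\mu_o$. The sets
$G_o$ are disjoint, so the net loss is at most $O(\eps)+C_\eps\xi$.
Choose $\xi$ to make this $O(\eps)$.

Items that have been neither released nor opened are \emph{attached}.
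Their owners survive, and every attached item satisfies
\begin{equation}\label{eq:attached}
 \ph(i)\lesssim\psi_i.
\end{equation}

\subsection{Partitions that cut little}\label{sec:cuts}

\paragraph{Choosing the thresholds.}
The \emph{leader} of a cell is the heaviest surviving facility of
$\OO$ located in it, with fixed tie-breaking. We choose thresholds
from the root down. We also maintain a \emph{backup} facility that
serves every point of the cell at ratio at most $\beta$.

Consider a nonleaf cell $Q$ of scale $D$ with leader $f$. Start with
the smaller of the parent's threshold and the least power of two that
is at least $D/w_f$. Halve $\beta$ while
\[
 m_1(Q)>K_1(D/\beta)^\alpha,\qquad\text{where }K_1=\mu(V)/\eps,
\]
recomputing $m_1$ each time. If $Q$ is the root or $\beta$ ends below
the parent's threshold, make $f$ the backup and raise its weight to at
least $D/\beta$. All other cells, including leaves and cells without
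a leader, inherit the threshold and backup. If the root has no leader,
no item is attached, and we use any allowed threshold throughout.

Halving occurs only when $\beta>D$, so thresholds stay in the allowed
range. A weight is raised only after a halving. This costs at most
$2^\alpha m_1(Q)/K_1$, with $m_1$ evaluated at the last value that was
halved. These values are distinct along each branch. The $m_1$-masses
of an ordinary item $i$ over all powers of two sum to
$O(n_i\psi_i^q)$, since they decay geometrically on both sides of
$\psi_i$. All raises therefore cost $O(\mu(V)/K_1)=O(\eps)$.

For every surviving facility $o$ located in a nonleaf cell $Q$, we now
have
\begin{equation}\label{eq:threshold}
 \beta\le2D/w_o,\qquad m_1(Q)\lesssim(D/\beta)^\alpha.
\end{equation}

\paragraph{Repairing cuts.}
An attached item is \emph{exempt} if its owner is global, or if it is
a quiet anchor whose core contains its owner. A nonexempt attached
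item $i$ with owner $o$ is \emph{cut at $Q$} if both lie in $Q$, they
lie in different children, and $D\ge R_o/\eta$. Repair it by the first
applicable rule.
\begin{enumerate}
\item If $\beta\le\ph(i)$, send it to the backup of its leaf.
\item If $i$ is ordinary and $\beta\le\psi_i$, do the same.
\item Otherwise release it or open it.
\end{enumerate}
Thresholds never increase, so that backup serves $i$ at ratio at most
$\beta$. The first rule loses nothing. The others lose $\lesssim s_i$,
by~\eqref{eq:release} and $\lambda\lesssim\lambda_0$.

\begin{lemma}\label{lem:cuts}
The expected loss from cuts is $\lesssim\eta\log(1/\eta)$.
\end{lemma}

\begin{proof}
Fix a surviving nonglobal facility $o$ and write $w=w_o$. Let $Q$ be
its cell at a scale $D\ge R_o/\eta$. Condition on the partitions above
$Q$. They determine $\beta$, and the partition of $Q$ is still fresh.

For a power of two $t$, consider the nonexempt attached items in $Q$
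owned by $o$ with $t/2<d(i,o)\le t$ and $\ph(i)<\beta$. They lie in
$B(o,D/64)$. If there are any, then \eqref{eq:attached} and
\eqref{eq:threshold} give
\begin{equation}\label{eq:ratios}
 D/\beta\le2wD/t,\qquad
 \psi_i/\beta\gtrsim\ph(i)/\beta\ge t/(4D).
\end{equation}
If one of them is a quiet anchor $a$, then
$w=d(a,o)/\ph(a)\ge\rho_a/(\Gamma\psi_a)=W_0/(8\Gamma)$. In that case
$\lambda_0\lesssim w^\alpha\le L_o$. Together with~\eqref{eq:count},
this shows that their total stake is $\lesssim\mu_o+L_o$.

Divide these items into three families: ordinary items, quiet anchors
with $D\le W_1\psi_a$, and the remaining quiet anchors. Let $s>0$ be
the total stake of one family.

For the first two families, use $m_1$ and $m_2$, respectively.
By~\eqref{eq:ratios}, the family has mass
$\gtrsim s(t/D)^{\alpha+1}$. By~\eqref{eq:threshold}, \eqref{eq:m2},
and~\eqref{eq:ratios}, the whole measure has mass
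$\lesssim w^\alpha(D/t)^\alpha$. Since $m(V)\le4$,
Lemma~\ref{lem:partition} bounds the family's expected loss by
\[
 C_\eps\frac tD\,s\log\frac{C_\eps w^\alpha(D/t)^{2\alpha+1}}s
 \lesssim\frac tD\Bigl(s\log\frac Dt+w^\alpha\Bigr).
\]
Here we used $s\log(b/s)\le b$.

For the third family, $D>W_1\psi_a\gtrsim t/w$, so $w\gtrsim t/D$.
Because $o$ was not deleted,
\[
 \mu(B(o,D/64))\ge\mu_o>\xi w^\alpha\gtrsim(t/D)^\alpha.
\]
By~\eqref{eq:mass} and Lemma~\ref{lem:partition}, its expected loss is
$\lesssim(t/D)\,s\log(D/t)$.

Each family thus loses $\lesssim(\mu_o+L_o)(t/D)\log(D/t)$. Summing
over powers of two $t\le2R_o$ and $D\ge R_o/\eta$ gives
$\lesssim(\mu_o+L_o)\eta\log(1/\eta)$. Finally,
$\sum_o(\mu_o+L_o)\lesssim1$.
\end{proof}

Choose $\eta$ so that this expectation is at most $\eps$. This also
fixes $H$ and $M_0$.

\subsection{Bags of bounded size}\label{sec:bags}

Let $o$ be a surviving facility with $R_o>0$. Its \emph{home} is the
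highest cell containing it with $D<R_o/\eta$. The home contains all
its uncut nonexempt attached items. Say that $o$ is \emph{near} a cell
$Q$ if $Q$ is at or below its home and $d(o,Q)\le D/\eps$.

Fewer than $M_0$ facilities are near any cell. Indeed, they lie within
$\Delta=3D/\eps$ of one another. If there were $M_0$ of them, the
lightest, $o$, would have a facility of $\OO$ of weight at least
$Hw_o$ within $2\Delta$. Considering the farthest item owned by $o$
gives $HR_o\le R_o+2\Delta$. Hence $R_o\le\eta D$, a contradiction.

\paragraph{Distant owners.}
An uncut nonexempt attached item in $Q$ is \emph{far} in $Q$ if $Q$ is
below its owner's home and the owner is not near $Q$. It is then far
in all lower cells containing it. If some item $i'$ is far in $Q$ but
not in its parent, choose the owner of one such item as the
\emph{representative} of $Q$. Otherwise inherit the parent's
representative, if any.

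An item $i$ that is far in its leaf is served by the representative
$f$ of that leaf. Let $Q$ and $i'$ be the cell and item at which $f$
was chosen, and let $o$ own $i$. Both $i$ and $i'$ are far in $Q$, so
\[
 \frac{d(i,f)}{w_f}\le(1+\eps)\frac{d(i',f)}{w_f}
 \le(1+\eps)\frac{d(i',o)}{w_o}\le(1+\eps)^2\ph(i).
\]
All other uncut attached items keep their owners.

\paragraph{Cores.}
For a quiet anchor $a$, let $Q_a$ be the highest cell containing it
with $D<8\rho_a$, or its leaf if there is none. By
Lemma~\ref{lem:partition}, $Q_a$ contains the core. By
\eqref{eq:apart}, it contains no other quiet anchor. The subtrees
rooted at the cells $Q_a$ are therefore disjoint.

\begin{proof}[Proof of Proposition~\ref{prop:plan}]
Put the following in the bag of each cell $Q$:
\begin{enumerate}[label=(\roman*)]
\item all global facilities and all facilities near $Q$;
\item the leader, backup, and representative of $Q$;
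\item the final server of the quiet anchor $a$, if $Q$ is at or below
 $Q_a$;
\item the facility opened at a loud anchor, if $Q$ is that anchor's
 leaf.
\end{enumerate}
The size of a bag is bounded by a constant $M$. Every item that does
not pay a penalty finds its server in its leaf's bag. In particular,
an owner with $R_o=0$ is the leader of that leaf, and (iii) covers
released core clients and quiet anchors.

Each facility is introduced once. For a surviving facility, the cells
it leads form a path ending at its own leaf. The cells it is near form
a connected set containing that leaf. A backup is a leader or is
inherited, and a representative is near the parent or is inherited.
A subtree added in (iii) meets the preceding cells, because the server
either lies in the core or is already in the bag of the anchor's leaf.
Global facilities and opened anchors also occupy connected subtrees.

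Every anchor is opened or served at ratio at most
$(1+\eps)^2\Gamma\psi_a\le2\Gamma\psi_a$, so the plan is valid.
A quiet anchor uses a backup only under the first repair rule. Its
ratio is thus at most $(1+\eps)^2\ph(a)$, as promised in
Section~\ref{sec:prepare}.

The total opening cost is below $4$, so all weights can be rounded up
to allowed values at an extra cost of $O(\eps)$. Every loss other than
that of Lemma~\ref{lem:cuts} is $O(\eps)$ deterministically. By
Markov's inequality, the loss from cuts is at most $2\eps$ with
probability at least $1/2$.
\end{proof}

\subsection{Correctness and running time}

\begin{proof}[Proof of Proposition~\ref{prop:improve}]
Compute the merges, sample the cells, and find a valid plan of least
value. With probability at least $1/2$, Proposition~\ref{prop:plan}
and~\eqref{eq:decode} give a solution with
$\Phi(S)+\lambda(|S|-k)^+\le\opt+O(\eps)\le3$.
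Apply Lemma~\ref{lem:remove}. If its hypothesis fails, return $A$.
Every step takes polynomial time, and undoing the scaling gives the
stated bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start from a $3$-approximation for $k$-supplier~\cite{HS}, of radius
$r$. If $r=0$, it is optimal. Otherwise $\opt\ge\kappa(r/3)^p$, and
giving each chosen site weight $r^{p/\alpha}$ yields
$\Phi\le2nr^p=O(n)\,\opt$. Apply Proposition~\ref{prop:improve}
repeatedly, always keeping the cheaper solution. After $O(\log n)$
successful steps the cost is $(1+O(\eps))\opt$, and $O(\log n)$ steps
contain that many successes with probability at least $2/3$.
Rescale $\eps$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:euclid}]
Centering a cluster at the mean of $r$ independent uniform samples
from it multiplies its optimal sum of squares by $1+1/r$ in
expectation~\cite{IKI}. Take as sites the means of all multisets of
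$\lceil1/\eps\rceil$ input points, and apply Theorem~\ref{thm:main}
with $q=2$ and $p=2\theta$.
\end{proof}

\section{Hardness without concavity}\label{sec:hard}

The standard reduction for $k$-median~\cite{JMS} extends by convexity.

\begin{theorem}\label{thm:hard}
For fixed $0<q\le p<\infty$, it is NP-hard to approximate
$\cost_{p,q}$ within any fixed factor below $(1+(3^q-1)/e)^{p/q}$.
\end{theorem}

\begin{proof}
Fix $\gamma>0$. Feige's construction~\cite{Feige} shows that it is
NP-hard to distinguish two kinds of set systems on $N$ elements. In
the first, $k$ sets of size $N/k$ partition the elements. In the
second, any $k$ sets miss at least $(1/e-\gamma)N$ elements.

Make the elements clients and the sets sites. A client and a site are
at distance $1$ if incident and $3$ otherwise. All other distances
are $2$. In the first case the optimum is at most $k(N/k)^{p/q}$.
In the second, every solution has
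$\sum_jd(j,\sigma(j))^q\ge N'=N(1+(3^q-1)(1/e-\gamma))$. Since
$p/q\ge1$, it costs at least $k(N'/k)^{p/q}$.
\end{proof}

\section{Open questions}\label{sec:open}

Does every objective with $p<q$ also admit exact recovery under every
constant Bilu--Linial stability factor, as MSR does~\cite{RR}? Our
proof does not give this. Its error is proportional to the cost of the
whole guide, including clusters that are already correct. Can the
scheme be derandomized, and how must its exponent grow as $p$
approaches $q$? Finally, it would be interesting to characterize the
pairs of symmetric inner and outer norms that have a PTAS in general
metrics.

\appendix
\section{Supporting proofs}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
Process integers $i$ in increasing order, starting at the smallest
weight. Let $N_i$ count the facilities of current weight at least
$2^i$, and stop if $N_i<M_0$. For each facility with weight in
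$[2^i,2^{i+1})$, take the smallest ball around it containing $M_0$
facilities of weight at least $2^i$. Greedily choose disjoint balls in
order of increasing radius. Raise the weight of each chosen center to
$H2^{i+1}$.

At most $N_i/M_0$ weights are raised at stage $i$. At any time,
$\sum_i2^{i\alpha}N_i$ over the completed stages is $O(1)$ times the
current opening cost. The total increase is thus an
$O(H^\alpha/M_0)$ fraction of that cost. For large $M_0$ this gives
the cost bound. It also bounds the weights, so the process stops.

Let $o$ have final weight in $[2^i,2^{i+1})$, and suppose that
$B(o,\Delta)$ contains $M_0$ facilities at least as heavy. The set of
facilities of weight at least $2^i$ has not changed since stage $i$
began. So the ball of $o$ at that stage had radius at most $\Delta$
and was not chosen. It met a chosen ball of no larger radius, whose
center is the required facility.
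\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:remove}]
Assume $h=|S|-k\ge1$, and make $S$ anchored. For $o\in S$ put
\[
 b(o)=w_o^\alpha+\sum_{j\text{ served by }o}
 \bigl((5\ph_S(j))^q+(3\ph_A(j)/\zeta)^q\bigr).
\]
Then $\sum_ob(o)\le K_0$ for a constant $K_0=K_0(\eps)$ independent
of $K$. Call $o$ \emph{cheap} if $b(o)\le\eps$. At most $E=K_0/\eps$
facilities are not cheap.

Call a facility \emph{free} if it is outside the image of $\pi$, and
let $u$ count the free facilities. Call an anchor \emph{private} if
no other anchor has the same image. Since there are at most $|S|$
anchors, at most $2u$ are not private. We allow two operations, on
disjoint sets of facilities.
\begin{itemize}
\item Delete a cheap free facility $o$. This has gain $1$ and charge
 $b(o)$.
\item For a recorded merge $G$, let $Z_G$ be the set of cheap images
 of its private anchors. Open the merge's facility and delete $Z_G$.
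 This has gain $|Z_G|-1$. Its charge is the cost of the merge plus
 $\sum_{o\in Z_G}b(o)$. We ignore it if $|Z_G|\le1$.
\end{itemize}

The charges bound the increase in $\Phi$, even if only part of a set
$Z_G$ is deleted. Consider a client $j\in C_a$ of a deleted facility
$o$. If $\pi(a)$ was deleted, then $a$ belongs to an applied merge,
whose cost pays for $j$. Suppose that $\pi(a)$ survives. Note that
$d(a,\pi(a))\le d(a,o)\le d(a,j)+d(j,o)$. If $d(j,o)\le d(j,a)$, then
$\pi(a)$ serves $j$ at ratio at most $3\ph_A(j)/\zeta$. Otherwise
$d(o,\pi(a))\le4d(j,o)$. Raise the weight of the surviving facility
nearest to $o$ to at least $w_o$. It then serves $j$ at ratio at most
$5\ph_S(j)$. All these costs are included in $b(o)$.

Since $\lambda h\le3$, we have $g+1\ge Kh/3$. For large $K$ this
gives $g-3E\ge(1-\eps)(g+1)$, and so $f=h/(g-3E)\le4/K$. Take each
merge operation to extent $f$ and each free deletion to extent $2f$.
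The fractional gain is at least
\[
 f(g-2u-E)+2f(u-E)=h.
\]
For large $K$, the fractional charge is at most
\[
 fT+2fK_0\le(1+O(\eps))\lambda h+\eps\le\lambda h+O(\eps).
\]

A cheapest fractional choice with gain $h$ uses at most one operation
partially. If this is a free deletion, perform it at an extra charge
of at most $\eps$. If it is a merge taken to extent $x$, open its
facility and delete the $\lceil x(|Z_G|-1)\rceil+1$ members of $Z_G$
with smallest $b$. This preserves the gain. The extra charge is at
most $4\eps$, since the merge is admissible and all members are cheap.
At most $k$ facilities remain.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:partition}]
Let $d'\le d$ be the shortest-path pseudometric obtained by making
travel free inside each core with $8\rho_a\le D$. A shortest path may
be assumed to visit each core at most once. Consecutive cores of radii
$\rho,\rho'$ are at distance at least $\rho+\rho'$,
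by~\eqref{eq:apart}. The diameters of the visited cores therefore sum
to at most $d'+D/4$. Hence $d\le2d'+D/4$.

Choose $r$ uniformly in $[D/32,D/16]$, and order $V$ by sampling
without replacement in proportion to $m$. Assign each point to the
first point within $d'$-distance $r$. The parts have $d'$-diameter at
most $D/8$, hence diameter at most $D/2$. No contracted core is split.

Let $t=d(x,y)\le D/64$, and let $\ell(r)$ be the logarithm of the mass
of the $d'$-ball of radius $r$ around $x$. If the first point within
$r+t$ of $x$ is within $r-t$ of $x$, then $x$ and $y$ stay together.
Given $r$, they are thus separated with probability at most
$\ell(r+t)-\ell(r-t)$. Since $\ell$ is nondecreasing, the average over
$r$ is at most
\[
 \frac{32}D\cdot2t\,\bigl(\log m(V)-\ell(D/64)\bigr).
\]
A $d'$-ball contains the $d$-ball of the same radius, which completes
the proof.
\end{proof}

\end{document}
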